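\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\vbp}{\textsc{vbp}}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{Optimal and Near-Optimal Asymptotic Bounds for\\ Stochastic and Offline Vector Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study guarantees of the form $\alpha\cdot\opt+q(d)$ for $d$-dimensional vector bin packing, where $q$ is an arbitrary function. Such guarantees are known to require $\alpha=\Omega(d/\log^2d)$ when an adversary reveals the items online. The hard instances, however, become easy if the items are drawn at random or are given offline. We determine the best $\alpha$ in both of these settings, up to a constant factor in the first and a factor $O(\log\log d)$ in the second.

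Every online algorithm has $\alpha\ge(d-1)/4$, even if the $n$ items are drawn i.i.d.\ from a known distribution, and even with $o(n\log n)$ bits of advice. So First-Fit is optimal up to a constant factor in the i.i.d.\ and random-order models. Offline, every algorithm running in time $f(d)\cdot\mathrm{poly}(|I|)$ has $\alpha=\Omega(d/\log d)$ under Gap-ETH, and we give a polynomial-time algorithm with $\alpha=O(d\log\log d/\log d)$.
\end{abstract}

\section{Introduction}

An instance $I$ of vector bin packing (\vbp) is a list of $n$ items, each a vector in $[0,1]^d$. A set of items is \emph{feasible}, or \emph{fits} in a bin, if its sum is at most $1$ in every coordinate. The task is to partition $I$ into few feasible sets. We write $\opt(I)$ for the minimum number of bins, $A(I)$ for the number used by an algorithm $A$, and $|I|$ for the bit length of $I$. An online algorithm must place each item for good before it sees the next one.

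Garey et al.~\cite{GGJY} proved in 1976 that First-Fit has asymptotic competitive ratio $d+0.7$. Azar et al.~\cite{ACKS} gave a lower bound of $\Omega(d/\log^2d)$ by a reduction from online coloring, using instances with only $d$ items.

\paragraph{Asymptotic guarantees.}
In applications the number of bins is usually far larger than $d$. Bansal and Cohen~\cite{BC} therefore asked whether $O(\log d)\cdot\opt+q(d)$ bins, or even $O(1)\cdot\opt+q(d)$ bins, suffice online for some function $q$. They showed that the ratio must be $\Omega(d/\log^3d)$ for every $q$. The best published bound is $\Omega(d/\log^2d)$, due to Balogh, Cohen, Epstein and Levin~\cite{BCEL}.

Both bounds use many copies of just $d$ distinct vectors. Once these vectors and their frequencies are known, a linear program whose size depends only on $d$ gives an almost optimal packing. All the difficulty comes from the order of arrival. This leaves two natural settings in which far better guarantees could exist.

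The first is that of random arrivals. For $d=1$ and i.i.d.\ items, online algorithms achieve ratio $1+\epsilon$, even if the distribution is unknown and depends on $n$ \cite{RT,ADKS}. In $d$ dimensions, Ayyadevara et al.~\cite{ADKS} obtain $(1+\epsilon)d$ when the coordinates are independent. We know of no superconstant lower bound for i.i.d.\ items or for items in random order. (The random-order bound of Naori and Raz~\cite{NR} concerns a different problem, profit maximization with a given set of bins.)

The second is that of efficient offline algorithms. Ratio $d+\epsilon$ is attainable in linear time~\cite{VL}. Chekuri and Khanna~\cite{CK} obtain $1+\epsilon d+O(\log(1/\epsilon))$ in time $|I|^{O(1/\epsilon)}$. The $O(\log d)$ guarantees \cite{CK,BCS,BEK} that motivated~\cite{BC} have running times whose exponent grows with $d$. Sandeep~\cite{San} proved that ratio $o(\log d)$ is NP-hard for large fixed $d$. The $d^{1-\epsilon}$ hardness inherited from coloring says nothing here, as it disappears into $q(d)$. So for running time $f(d)\cdot\mathrm{poly}(|I|)$, the best asymptotic ratio was only known to lie between $\Omega(\log d)$ and $O(d)$.

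\paragraph{Our results.}
We first show that random arrivals save at most a constant factor over First-Fit. An algorithm with $b$ \emph{bits of advice} receives, at the start, a string of $b$ bits written by an oracle that sees the whole input.

\begin{theorem}\label{thm:iid}
Fix $d\ge2$ and let $k=\max\{3,\lfloor d/2\rfloor\}$. For infinitely many $n$ there is a distribution $\mu$ on $[0,1]^d$ such that a list $I$ of $n$ independent samples from $\mu$ satisfies
\[
\E[\opt(I)]\le(1+o(1))\,\frac nk\qquad\text{and}\qquad\E[A(I)]\ge(1-o(1))\,\frac n2
\]
for every randomized online algorithm $A$. This holds even if $A$ knows $\mu$ and $n$ and has $o(n\log n)$ bits of advice. In particular, for any $q$, a guarantee $\E[A(I)]\le\alpha\,\E[\opt(I)]+q(d)$ requires $\alpha\ge k/2\ge(d-1)/4$.
\end{theorem}

Conditioned on its multiset of items, an i.i.d.\ list is in uniformly random order. So the optimal asymptotic ratio is $\Theta(d)$ for known distributions, for unknown distributions and in random order, and hence also in adversarial order. The case $d=2$ shows that ratio $1+\epsilon$ is possible only in one dimension. The bound on advice is of the right order, since $n\lceil\log n\rceil$ bits describe an optimal packing. For $d=1$, in contrast, $O_\epsilon(n)$ bits give ratio $1+\epsilon$~\cite{RRS}.

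Next, we show that seeing the entire input helps an efficient algorithm only slightly.

\begin{theorem}\label{thm:hard}
Assume Gap-ETH. There is a constant $c>0$ such that the following holds for all $C\ge1$ and all fixed $d\ge2$. No algorithm for $d$-dimensional \vbp\ runs in time $O_d(|I|^C)$ and guarantees
\[
A(I)\le\frac{c\,d}{C^4\log d}\cdot\opt(I)+O_d(1).
\]
\end{theorem}

Thus time $f(d)\cdot\mathrm{poly}(|I|)$ forces ratio $\Omega(d/\log d)$, whatever $f$ and $q$ are, and ratio $O(\log d)$ requires time $|I|^{d^{\Omega(1)}}$. The same proof gives hardness $\Omega(d/\log d)$ for $d$-dimensional knapsack in time $f(d)\cdot\mathrm{poly}(|I|)$. This improves the $\Omega(\sqrt d)$ bound of Doron-Arad, Kulik and Manurangsi~\cite{DKM}, which is the closest earlier result. Our last theorem shows that the logarithmic factor is essentially necessary.

\begin{theorem}\label{thm:alg}
There is a deterministic offline algorithm that runs in time $2^{O(\log^3d)}\cdot\mathrm{poly}(|I|)$ and uses $O(d\log\log d/\log d)\cdot\opt(I)$ bins. Consequently, when $d$ is part of the input, a packing into
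\[
O\Big(\frac{d\log\log d}{\log d}\Big)\cdot\opt(I)+2^{O(\log^3d)}
\]
bins can be found in polynomial time.
\end{theorem}

The distribution in Theorem~\ref{thm:iid} depends on $n$, as is allowed in~\cite{ADKS}. Both lower bounds use rational entries whose bit length is polynomial in $n$. We do not determine the leading constant for i.i.d.\ items, and a factor $O(\log\log d)$ separates Theorems~\ref{thm:hard} and~\ref{thm:alg}.

The main idea behind Theorem~\ref{thm:iid} is to encode the axis-parallel lines of the grid $[m]^k$ as vectors, so that lines fit together exactly when they have different directions and share a point. Comparing every pair of directions separately would take about $k^2$ dimensions. By reading the grid coordinates cyclically we need only $2k$, for any $m$. We then sample a small fraction of the lines. Each sampled line has so many points that, at some of them, all the other $k-1$ lines are sampled too, and an offline packing uses these points. An online algorithm commits to a point as soon as it puts two lines together, and a third line through that point almost never arrives.

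For Theorem~\ref{thm:hard} the items are partial assignments, and they fit together when they agree. A satisfying assignment normally yields just one full bin. To pack \emph{all} items into full bins we make the constraints zero-knowledge. This idea is due to Feige and Kilian~\cite{FK}, who used it for the chromatic number. We combine it with dispersers, as used for parameterized clique by Chalermsook et al.~\cite{CCK}, and with the use of copies to pass from fractional to integral packings, as in~\cite{BC,BCEL}.

\section{Preliminaries}\label{sec:prel}

We first describe the reduction shared by the two lower bounds, and then state the known results that we use. Logarithms are to base $2$, and $[m]=\{1,\dots,m\}$. The dimension of an instance can always be increased by appending zeros.

\paragraph{Interval systems.}
An \emph{interval system} consists of a finite set $U$, whose elements have \emph{types} in $[k]$, and a collection of \emph{tests}. Each test is \emph{owned} by one type, and each type owns at least one test. Test $j$ assigns to every $x\in U$ a nonempty interval of integers $J_j(x)\subseteq[M]$, which must be a single point if the type of $x$ owns $j$. A multiset $S$ of elements is \emph{consistent} if its members have distinct types, and $J_j(x)\subseteq J_j(y)$ whenever $x,y\in S$ and the type of $x$ owns $j$.

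\paragraph{Reduction.}
Let $\beta=1/(4k)$. We map each $x\in U$ to a vector with two coordinates per test. For test $j$ these are
\[
\begin{cases}
\big(1-k\beta^{u},\ 1-k\beta^{M+1-u}\big)&\text{if the type of $x$ owns $j$ and }J_j(x)=\{u\},\\[2pt]
\big(\beta^{r},\ \beta^{M+1-l}\big)&\text{otherwise, where }J_j(x)=\{l,\dots,r\}.
\end{cases}
\]
Each entry has $O(M\log k)$ bits. Geometrically separated sizes also appear in the adaptive constructions of~\cite{BCEL}, and embeddings of set systems into \vbp\ are the basis of~\cite{San}.

\begin{observation}\label{obs:red}
A multiset $S$ of elements is consistent if and only if its vectors fit in a bin.
\end{observation}
\begin{proof}
Two elements of the same type do not fit, as both have entries at least $3/4$ in the coordinates of a test owned by that type. So suppose the types are distinct, in which case $|S|\le k$, and fix a test $j$. If no member of $S$ has the owning type, both loads are at most $k\beta<1$.

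Otherwise let $\{u\}$ be the interval of that member. It leaves room $k\beta^u$ in the first coordinate. If all other members have $r\ge u$, together they use at most $(k-1)\beta^u$. If one has $r<u$, it alone uses at least $\beta^{u-1}>k\beta^u$. In the same way, the second coordinate is feasible exactly when all other members have $l\le u$.
\end{proof}

\paragraph{Two combinatorial theorems.}
We use the following special case of Pippenger's theorem \cite[Theorem 4.7.1]{AS}. For every $k\ge3$ and $\epsilon>0$ there are $\eta>0$ and $D_0$ with this property. Suppose a $k$-uniform hypergraph on $\nu$ vertices has all degrees in $[(1-\eta)D,(1+\eta)D]$ for some $D\ge D_0$, and any two vertices lie in at most one edge. Then its vertices can be covered by at most $(1+\epsilon)\nu/k$ edges.

We also use Tur\'an's theorem~\cite{AS} in the following form. A directed graph with $\nu$ vertices and out-degrees at most $\delta$ has a set of at least $\nu/(2\delta+1)$ vertices that spans no arc.

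\paragraph{Gap-ETH.}
The Gap Exponential Time Hypothesis \cite{Din,MR}, in its bounded-occurrence form (see~\cite{DKM}), asserts that there are constants $\gamma,\epsilon\in(0,1)$ and $\Delta\in\mathbb N$ for which the following task cannot be solved in time $O(2^{\gamma N})$. Given a 3-CNF formula with $N$ clauses, in which each variable occurs in at most $\Delta$ clauses, distinguish the case that it is satisfiable from the case that every assignment violates more than $\epsilon N$ clauses. Only Theorem~\ref{thm:hard} relies on this hypothesis.

\section{The lower bound for i.i.d.\ items}

In \S\ref{sec:lines} we construct the support of the distribution. In \S\ref{sec:sample} we bound the offline and online costs of a sample, which proves Theorem~\ref{thm:iid}.

\subsection{Lines in a grid}\label{sec:lines}

\begin{lemma}\label{lem:support}
Let $d\ge2$ and $k=\max\{3,\lfloor d/2\rfloor\}$. For infinitely many $m$ there are a nonempty set $U$ of at most $m^k$ items in $[0,1]^d$ and a family $\mathcal F$ of feasible $k$-subsets of $U$ such that:
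\begin{enumerate}
\item[(i)] every item lies in exactly $m$ members of $\mathcal F$, and any two items lie in at most one;
\item[(ii)] for any $x,y\in U$, possibly equal, at most $k$ items of $U$ fit in a bin together with $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $d\ge6$, so that $2k\le d$, and let $m\ge k$. Let $U$ be the set of the $km^{k-1}$ axis-parallel lines of $[m]^k$. The type of a line is its direction. A line $x$ of type $a$ is specified by its coordinates $x_i$ for $i\ne a$. Indices are read modulo $k$.

We define an interval system in which type $a$ owns a single test, also called $a$. Identify $[M]$, for $M=m^{k-1}$, with the strings in $[m]^{k-1}$ in lexicographic order. For a line $x$ of type $a$ and a line $y$ of type $b\ne a$, set
\begin{align*}
J_a(x)&=\{(x_{a+1},x_{a+2},\dots,x_{a-1})\},\\
J_a(y)&=\{\text{strings that begin with }(y_{a+1},y_{a+2},\dots,y_{b-1})\}.
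\end{align*}
The prefix is empty when $b=a+1$. The strings with a given prefix form an interval, as required.

Now $J_a(x)\subseteq J_a(y)$ says that $x$ and $y$ agree on the arc $a+1,\dots,b-1$. Likewise, $J_b(y)\subseteq J_b(x)$ says that they agree on the arc $b+1,\dots,a-1$. The two arcs together contain every index other than $a$ and $b$. So both conditions hold exactly when $x$ and $y$ agree wherever both are specified. Partial assignments that agree pairwise have a common extension. By Observation~\ref{obs:red}, we obtain vectors in dimension $2k$ such that \emph{lines fit in a bin if and only if they have distinct directions and pass through a common point}.

For each point of the grid, put the set of $k$ lines through it into $\mathcal F$. A line has $m$ points and two distinct lines share at most one, which gives (i). If $x$ and $y$ fit together, any line that joins them must pass through their unique common point. This gives (ii).

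For $2\le d\le5$ we have $k=3$, and two dimensions suffice. Let $U=\{-1,0,1\}^\ell$ and $m=2^{\ell-1}$, where $\ell\ge3$, so that $|U|\le m^3$. Map $x$ to
\[
\Big(\frac13+v(x),\ \frac13-v(x)\Big),\qquad\text{where }v(x)=\sum_{i=1}^\ell x_i7^{-i}.
\]
Three items $x,y,z$ fit if and only if $v(x)+v(y)+v(z)=0$, that is, $x+y+z=0$. This gives (ii). The triples with $\{x_i,y_i,z_i\}=\{-1,0,1\}$ for all $i$ form a family satisfying (i).
\end{proof}

\subsection{Packing a sparse sample}\label{sec:sample}

Take $U$ and $\mathcal F$ from Lemma~\ref{lem:support}, let $\mu$ be uniform on $U$, and set
\[
n=\lceil|U|\,m^{-1/k}\rceil,\qquad\lambda=n/|U|.
\]
Asymptotic notation in this subsection refers to $m\to\infty$ with $k$ fixed. Property (i) implies $|U|\ge m$. Hence $n\to\infty$ and $\lambda=(1+o(1))m^{-1/k}$. Also $\log n\le k\log m$.

As in lower bounds for stochastic set cover~\cite{GGL}, the optimum benefits from coincidences in the sample that cannot be planned for.

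\begin{lemma}\label{lem:opt}
With probability $1-o(1)$, we have $\opt(I)\le(1+o(1))n/k$.
\end{lemma}
\begin{proof}
Extend $I$ to an infinite i.i.d.\ sequence. Let $I'$ consist of its first $P$ terms, where $P$ is an independent Poisson variable with mean $n$. Then $\opt(I)\le\opt(I')+|P-n|$, and $|P-n|=o(n)$ with probability $1-o(1)$.

The multiplicities of the items of $U$ in $I'$ are independent Poisson variables with mean $\lambda$. So the set $V$ of items that occur in $I'$ contains each item independently with probability $p=1-e^{-\lambda}$. The expected number of repetitions is $\E[P-|V|]=|U|(\lambda-p)\le\lambda n/2=o(n)$. By Markov's inequality, with probability $1-o(1)$ it costs only $o(n)$ bins to pack every repetition alone.

It remains to pack $V$. For $x\in U$, count the sets $F\in\mathcal F$ with $x\in F$ and $F\setminus\{x\}\subseteq V$. By (i), the $m$ sets $F\setminus\{x\}$ with $x\in F$ are disjoint. So the count is binomial, with mean
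\[
D=mp^{k-1}=(1+o(1))\,m^{1/k}.
\]
By the Chernoff bound and a union bound over at most $m^k$ items, all these counts are $(1\pm o(1))D$ with probability $1-o(1)$. In that event Pippenger's theorem applies to the members of $\mathcal F$ contained in $V$. It covers $V$ by $(1+o(1))|V|/k$ feasible sets, and $|V|\le P=(1+o(1))n$.
\end{proof}

\begin{lemma}\label{lem:online}
Fix $\epsilon>0$. Every deterministic online algorithm $A$ without advice satisfies
\[
\Pr[A(I)\le(1-\epsilon)n/2]\le2^{-\Omega(n\log n)},
\]
where the implied constant depends only on $k$ and $\epsilon$.
\end{lemma}
\begin{proof}
Call an arriving item \emph{lucky} if it fits in some bin that already holds at least two items. There are at most $n/2$ such bins. By (ii), each of them admits at most $k$ items of $U$. So, given any history, the next item is lucky with probability at most $kn/(2|U|)\le k\lambda$. A union bound over sets of positions gives, for large $m$,
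\[
\Pr[\text{at least $\epsilon n$ items are lucky}]\le2^n(k\lambda)^{\epsilon n}=2^{O(n)-(\epsilon/k)\,n\log m}\le2^{-\Omega(n\log n)}.
\]
In each bin, all items but the first two are lucky. If fewer than $\epsilon n$ items are lucky, then $2A(I)>(1-\epsilon)n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
The bound on $\E[\opt(I)]$ follows from Lemma~\ref{lem:opt}, since $\opt(I)\le n$ always. For the online bound, fix $\epsilon>0$ and fix the random bits of $A$. Each of the $2^{o(n\log n)}$ advice strings now defines a deterministic algorithm, which may depend on $\mu$ and $n$. By Lemma~\ref{lem:online} and a union bound, with probability $1-o(1)$ all of these algorithms use more than $(1-\epsilon)n/2$ bins. Averaging over the random bits and letting $\epsilon\to0$ completes the proof.
\end{proof}

\section{The lower bound for efficient offline algorithms}

We now prove Theorem~\ref{thm:hard}. Let $\gamma,\epsilon,\Delta$ be the constants of Gap-ETH, and let $\varphi$ be an input formula with $N$ clauses. In \S\ref{sec:zk} we replace each clause by a constant number of constraints. In \S\ref{sec:red} we turn partial solutions of these constraints into items.

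\subsection{Zero-knowledge constraints}\label{sec:zk}

Let $T=\Delta+1$, and identify $\F_2^3$ with the additive group of the field $\F_8$. We introduce the following unknowns, called \emph{cells}. Each variable $u$ of $\varphi$ has \emph{shares} $u_1,\dots,u_T\in\F_2$. Each clause $e$ has a multiplier $\rho_e\in\F_8\setminus\{0\}$ and partial sums $p_{e,0},\dots,p_{e,T}\in\F_8$. An assignment to the cells \emph{encodes} the truth assignment $u=u_1+\dots+u_T$.

Let $y_{e,t}\in\F_8$ be the vector of the $t$-th shares of the three variables of $e$. When $t=1$ we add $1$ in the positions of negated literals. Then $y_e=\sum_ty_{e,t}$ lists the truth values of the literals of $e$, so $e$ is satisfied if and only if $y_e\ne0$. Clause $e$ has $T+1$ constraints:
\[
C_{e,t}:\ \ p_{e,t}=p_{e,t-1}+\rho_e\,y_{e,t}\quad(t=1,\dots,T),\qquad\qquad C_{e,0}:\ \ p_{e,T}\ne p_{e,0}.
\]
The cells of one constraint take at most $2^{12}$ joint values. The $T$ equations add up to $p_{e,T}-p_{e,0}=\rho_ey_e$, which shows the following.

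\begin{observation}\label{obs:sound}
If all constraints of $e$ hold, then the encoded truth assignment satisfies $e$.
\end{observation}

Call a set $F$ of constraints \emph{sparse} if it contains at most one constraint of each clause. A \emph{solution of $F$} is an assignment to the cells occurring in $F$ that satisfies $F$.

\begin{lemma}\label{lem:zk}
Every sparse set has a solution. If $\varphi$ is satisfiable, there is a random assignment $Z$ to all cells such that, for every sparse $F$, the restriction of $Z$ to the cells of $F$ is uniformly distributed over the solutions of $F$.
\end{lemma}
\begin{proof}
The solutions of a sparse set $F$ correspond bijectively to the following free choices:
\begin{enumerate}
\item[(a)] a value for each share that occurs in $F$;
\item[(b)] a pair $(\rho_e,p_{e,t-1})$ for each $C_{e,t}\in F$ with $t\ge1$, which then determines $p_{e,t}$;
\item[(c)] a pair of distinct values $(p_{e,0},p_{e,T})$ for each $C_{e,0}\in F$.
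\end{enumerate}
In particular, a solution exists.

Fix a satisfying assignment of $\varphi$. To define $Z$, choose the shares of each variable uniformly subject to having the correct sum, and choose every $\rho_e$ and $p_{e,0}$ uniformly. These choices are independent. Define $p_{e,1},\dots,p_{e,T}$ by the equations. All constraints hold, since $\rho_ey_e\ne0$.

At most $\Delta<T$ shares of any variable occur in $F$, so the values in (a) are uniform and independent. Now condition on all shares. The multipliers and partial sums of different clauses are then independent. In (b), $p_{e,t-1}$ equals $p_{e,0}$ plus a function of $\rho_e$, so the pair is uniform. In (c), the pair is $(p_{e,0},\,p_{e,0}+\rho_ey_e)$ with $y_e\ne0$, so it is uniform over pairs of distinct values.
\end{proof}

\subsection{From constraints to items}\label{sec:red}

Let $s$ be a positive integer, to be chosen later, and set
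\[
\Sigma=[s]\times\{0,\dots,T\},\qquad r=\big\lceil|\Sigma|\ln\big(16^{1/\epsilon}|\Sigma|\big)\big\rceil,\qquad h=\lceil r\log d\rceil+1,\qquad k=\Big\lfloor\frac d{2h|\Sigma|}\Big\rfloor.
\]
None of these depends on $N$. We assume $k\ge r$, which will hold in our application, and $N\ge hs$. A collection of words in $\Sigma^h$ \emph{covers} position $i$ if every letter of $\Sigma$ occurs at position $i$ in one of the words.

\begin{observation}\label{obs:words}
There are words $c_1,\dots,c_k\in\Sigma^h$, any $r$ of which cover all but at most $\epsilon h/2$ positions.
\end{observation}
\begin{proof}
Choose the words uniformly at random. Any $r$ given words fail to cover a position with probability at most $|\Sigma|e^{-r/|\Sigma|}\le16^{-1/\epsilon}$, independently over the positions. So they fail at more than $\epsilon h/2$ positions with probability at most $2^h16^{-h/2}=2^{-h}$. There are at most $d^r<2^h$ ways to choose $r$ of the words.
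\end{proof}

Fix such words. Partition the clauses into groups $G_{i,j}$, for $i\in[h]$ and $j\in[s]$, each with at most $2N/(hs)$ clauses. For a position $i$ and a letter $\sigma=(j,t)$, define the \emph{block} $B_{i,\sigma}=\{C_{e,t}:e\in G_{i,j}\}$. For $a\in[k]$, let
\[
F_a=\bigcup_{i\in[h]}B_{i,c_a(i)}.
\]
This set is sparse and has at most $2N/s$ constraints. So the set $S_a$ of its cells has at most $M=2^{\lceil24N/s\rceil}$ assignments. Let $U_a$ be the set of solutions of $F_a$. These are the elements of type $a$ in our interval system.

Type $a$ owns one test for each block $B=B_{i,\sigma}$. To define it, number the assignments to the cells common to $S_a$ and $B$ by distinct integers in $[M]$. If $b=a$ or $c_b(i)=\sigma$, then an element of $U_b$ assigns values to all of these cells, and its interval is the single corresponding number. All other elements get the interval $[M]$.

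Let $x\in U_a$ and $y\in U_b$ with $a\ne b$. The set $S_b$ is the union of the cell sets of the blocks $B_{i,c_b(i)}$. So the pair passes all tests owned by $a$ if and only if $x$ and $y$ agree on $S_a\cap S_b$. There are $kh|\Sigma|\le d/2$ tests. Observation~\ref{obs:red} therefore gives vectors in $[0,1]^d$ such that \emph{elements fit in a bin if and only if they have distinct types and agree on their common cells}.

The instance $I_\varphi$ contains $\lceil kM/|U_a|\rceil$ copies of each element of $U_a$, for every $a$. This number is at most $2kM/|U_a|$, so $I_\varphi$ has between $k^2M$ and $2k^2M$ items.

\begin{lemma}\label{lem:gap}
If $\varphi$ is satisfiable, then $\opt(I_\varphi)\le3kM$. If every assignment violates more than $\epsilon N$ clauses, then no $r$ items fit together, and hence $\opt(I_\varphi)\ge k^2M/r$.
\end{lemma}
\begin{proof}
Suppose $\varphi$ is satisfiable. Consider the linear program that puts nonnegative weights of minimum total on feasible sets of elements, so that each element is covered to an extent at least its number of copies. The restrictions of the assignment $Z$ of Lemma~\ref{lem:zk} to $S_1,\dots,S_k$ form a random feasible set. It contains each element of $U_a$ with probability $1/|U_a|$. Multiplying its distribution by $2kM$ gives a solution of value $2kM$. The program has at most $kM$ covering constraints, so a basic optimal solution has at most $kM$ nonzero weights. Rounding these up gives a packing into at most $3kM$ bins.

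Now suppose that some $r$ items fit together. They have distinct types and a common extension to all cells. If the words of their types cover position $i$, this extension satisfies $B_{i,\sigma}$ for every $\sigma\in\Sigma$. By Observation~\ref{obs:sound}, the encoded truth assignment then satisfies all clauses in $G_{i,1},\dots,G_{i,s}$. By Observation~\ref{obs:words}, it violates at most $(\epsilon h/2)(2N/h)=\epsilon N$ clauses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose $A$ runs in time $O_d(|I|^C)$ and uses at most $\alpha\,\opt(I)+O_d(1)$ bins, where $\alpha=cd/(C^4\log d)$. Necessarily $\alpha\ge1$.

The instance $I_\varphi$ has bit length $O_d(M^2)$ and can be built in time $O_d(M^{O(1)})$. Building it and running $A$ takes time $O_d(2^{O(CN/s)})$, with an absolute constant in the exponent. For a suitable $s=O(C)$ this is $O(2^{\gamma N})$, as $d$ is fixed. With this choice $|\Sigma|=O(C)$ and $r=O(C\log(2C))$, so $rh|\Sigma|=O(C^4\log d)$. If $c$ is small enough in terms of $\gamma,\epsilon,\Delta$, then $d/(2h|\Sigma|)\ge8r\alpha$, and hence $k\ge4r\alpha$.

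By Lemma~\ref{lem:gap}, if $\varphi$ is satisfiable and $N$ is large, then
\[
A(I_\varphi)\le3\alpha kM+O_d(1)\le\frac34\cdot\frac{k^2M}r+O_d(1)<\frac{k^2M}r.
\]
In the other case $A(I_\varphi)\ge k^2M/r$. So $A$ distinguishes the two cases, contradicting Gap-ETH.
\end{proof}

The claim about knapsack follows by giving every item profit $1$. In the first case some $k$ items fit together, and in the second case no $r$ items do.

\section{A nearly matching offline algorithm}

Finally, we prove Theorem~\ref{thm:alg}. We may assume that $d$ exceeds a large constant, since otherwise First-Fit suffices. Write $x(i)$ for the $i$-th coordinate of an item $x$, and call $\vol(x)=\sum_ix(i)$ its \emph{volume}. The total volume is at most $d\cdot\opt(I)$. Our aim is therefore to fill most bins to volume at least
\[
L=\Big\lfloor\frac{\log d}{10\log\log d}\Big\rfloor.
\]
In \S\ref{sec:bin} we show how to find one such bin, and in \S\ref{sec:all} we pack the whole instance.

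\subsection{Filling one bin}\label{sec:bin}

\begin{lemma}\label{lem:bin}
Let $1/2\le v<L$ and $g=\lceil L/v\rceil$. Let $X$ be a set of $n$ items of $I$, all with volume in $(v,2v]$. In time $d^{O(L^2)}\cdot\mathrm{poly}(|I|)$, one can either find $g$ items of $X$ that fit in a bin, or conclude that every feasible subset of $X$ has fewer than $\sqrt d$ items.
\end{lemma}

Exhaustive search would take time $n^g$. We will instead guess $O(L)$ thresholds, each among only $O(n^{1/L})$ candidates.

Note that $g\le2L$ and $vg\le2L$. For an item $x$, let
\[
H(x)=\{i:x(i)>1/2\},\qquad H^+(x)=\{i:x(i)>1/(2g)\}.
\]
Then $H(x)\subseteq H^+(x)$, $|H(x)|\le4v$ and $|H^+(x)|\le4vg\le8L$. The $i$-th \emph{key} of $x$ is $\kappa_i(x)=(1-x(i))/g$ if $i\in H(x)$, and $\kappa_i(x)=x(i)$ otherwise.

A \emph{template} has $g$ slots. Slot $j$ consists of sets $H_j\subseteq H_j^+\subseteq[d]$ with $|H_j|\le4v$ and $|H_j^+|\le8L$, and the sets $H_1^+,\dots,H_g^+$ must be disjoint. The template also has a threshold $\theta_i$ for each of the at most $8L$ coordinates $i\in\bigcup_jH_j$. An item $x$ \emph{matches} slot $j$ if $H(x)=H_j$, $H^+(x)=H_j^+$, and
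\[
\kappa_i(x)\ge\theta_i\ \text{ for all }i\in H_j,\qquad\kappa_i(x)\le\theta_i\ \text{ for all }i\in\bigcup_{j'\ne j}H_{j'}.
\]

\begin{observation}\label{obs:template}
If $x_1,\dots,x_g$ match slots $1,\dots,g$ of a template, then they fit in a bin.
\end{observation}
\begin{proof}
Consider a coordinate $i$. If it lies in no $H_j$, then all entries are at most $1/2$ and at most one exceeds $1/(2g)$. So their sum is at most $1$. If $i\in H_j$, then every other item $y$ has $i\notin H(y)$, and so $y(i)=\kappa_i(y)\le\theta_i\le\kappa_i(x_j)=(1-x_j(i))/g$. Again the sum is at most $1$.
\end{proof}

The candidate thresholds come from a tree whose nodes are subsets of $X$. Let $R=\lceil n^{1/L}\rceil$. The root is $X$, at depth $0$. For a node $Y$ and a coordinate $i$, sort $Y$ by $\kappa_i$. Let $Q_i(Y)$ consist of $-\infty$ and the keys at ranks $\lceil j|Y|/R\rceil$, for $j\in[R]$. A \emph{slab} is the set of items of $Y$ whose $i$-th key lies strictly between two consecutive values of $Q_i(Y)$. The children of $Y$ are its nonempty slabs, over all coordinates $i$. A slab has fewer than $|Y|/R$ items. So all nodes have depth less than $L$, and there are at most $(dR)^L\le(2d)^Ln$ nodes.

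The algorithm tries every node $Y$ and every template whose thresholds satisfy $\theta_i\in Q_i(Y)$. For each, it uses bipartite matching to look for $g$ distinct items of $X$ that match the $g$ slots. There are $d^{O(L^2)}$ choices of slots and at most $(R+1)^{8L}\le3^{8L}n^8$ choices of thresholds. This gives the running time in Lemma~\ref{lem:bin}.

\begin{proof}[Proof of Lemma~\ref{lem:bin}]
By Observation~\ref{obs:template}, any set found by the algorithm is feasible. Let $B\subseteq X$ be feasible with $|B|\ge\sqrt d$. We show that the search succeeds.

Let $D=34L^2$. Choose a node $Y$ that maximizes $|B\cap Y|\cdot D^{\mathrm{depth}(Y)}$, and let $B'=B\cap Y$. Comparing $Y$ with its children shows that every slab of $Y$ contains at most $|B'|/D$ items of $B'$. Comparing $Y$ with the root shows that
\[
|B'|\ge\sqrt d/D^L\ge10LD.
\]
The last step holds for large $d$, because $\log(10LD^{L+1})\le(1/5+o(1))\log d$.

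For $x\in B'$ and $i\in H(x)$, let $\theta_i(x)$ be the largest value in $Q_i(Y)$ that is at most $\kappa_i(x)$. Draw an arc from $x$ to another item $y\in B'$ if
\begin{enumerate}
\item[(a)] $H^+(x)\cap H^+(y)\ne\emptyset$, or
\item[(b)] $\kappa_i(y)>\theta_i(x)$ for some $i\in H(x)$.
\end{enumerate}
We bound the out-degree of $x$. Since $B$ is feasible, each coordinate lies in $H^+(y)$ for at most $2g\le4L$ items $y\in B$. So (a) accounts for at most $32L^2$ arcs.

For (b), fix $i\in H(x)$. The entries $y(i)$ of the other items of $B$ sum to at most $1-x(i)<1/2$. Hence these items have $\kappa_i(y)=y(i)$, and at most $g$ of them have $\kappa_i(y)>(1-x(i))/g=\kappa_i(x)$. Any item of $B'$ with $\theta_i(x)<\kappa_i(y)\le\kappa_i(x)$ lies in the same slab as $x$ for coordinate $i$. There are at most $|B'|/D$ of those. In total, the out-degree is at most
\[
32L^2+4v\Big(g+\frac{|B'|}D\Big)\le40L^2+\frac{4L|B'|}D\le\frac{8L|B'|}D.
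\]
By Tur\'an's theorem, $B'$ has a subset that spans no arc and has size at least
\[
\frac{|B'|}{16L|B'|/D+1}\ge\frac D{17L}=2L\ge g.
\]
Take $g$ items $x_1,\dots,x_g$ from it. Set $H_j=H(x_j)$, $H_j^+=H^+(x_j)$, and $\theta_i=\theta_i(x_j)$ for $i\in H_j$. There are no arcs of kind (a), so this is a template, and the algorithm tries it at node $Y$. There are no arcs of kind (b), so $x_j$ matches slot $j$ for every $j$.
\end{proof}

\subsection{Packing all items}\label{sec:all}

Items of small volume are not covered by Lemma~\ref{lem:bin}, but a greedy rule handles them. Bounds of this kind for items with small entries appear in~\cite{ACKS}; we include a short proof of the version we need.

\begin{lemma}\label{lem:small}
The items of volume at most $1/2$ can be packed into $O(\sqrt d)\cdot\opt(I)$ bins in polynomial time.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the maximum of $1$ and the largest coordinate of the sum of these items, so that $\Lambda\le\opt(I)$. Take $b=\lceil8\sqrt d\,\Lambda\rceil$ bins. The \emph{overlap} of a bin is the sum of $\langle x,y\rangle$ over unordered pairs of its items. A bin is \emph{open} if its overlap is at most $1/8$. Place each item in the open bin whose overlap increases the least.

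As long as at least $b/2$ bins are open, averaging shows that item $x$ causes an increase of at most $2\Lambda\vol(x)/b\le1/8$. These increases sum to at most $2d\Lambda^2/b\le b/32$, so they close at most $b/4$ bins. By induction, at least $b/2$ bins are always open, and every final overlap is at most $1/4$.

Let $\ell$ be the load of a bin in some coordinate. All entries are at most $1/2$, so expanding the square gives $\ell^2\le\ell/2+2\cdot(1/4)$. Hence $\ell\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Pack the items of volume at most $1/2$ by Lemma~\ref{lem:small}. Give each item of volume more than $L$ its own bin. Split the rest into $O(\log L)$ classes with volumes in $(v,2v]$, for $v=1/2,1,2,\dots$ and $v<L$. In each class, apply Lemma~\ref{lem:bin} repeatedly, each time removing the $g$ items found and putting them in a new bin. When the search fails, pack each remaining item of the class alone.

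Bins that hold a single item of volume more than $L$, or a set found by Lemma~\ref{lem:bin}, have volume more than $L$. There are at most $d\cdot\opt(I)/L$ of them. When the search fails for a class, each bin of an optimal packing contains fewer than $\sqrt d$ of its remaining items. So at most $\sqrt d\cdot\opt(I)$ items of the class remain. The total number of bins is at most
\[
\Big(\frac dL+O(\sqrt d\log L)\Big)\opt(I)=O\Big(\frac{d\log\log d}{\log d}\Big)\opt(I),
\]
and the running time is $d^{O(L^2)}\cdot\mathrm{poly}(|I|)\le2^{O(\log^3d)}\cdot\mathrm{poly}(|I|)$.

If $I$ has at least $2^{\lceil\log d\rceil^3}$ items, this time is polynomial in $|I|$. Otherwise we pack every item alone, which stays within the additive term. This proves the second statement.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

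\bibitem{ADKS} N.~Ayyadevara, R.~Dabas, A.~Khan, and K.~V.~N. Sreenivas. Near-optimal algorithms for stochastic online bin packing. In \emph{ICALP}, 2022. arXiv:2205.03622.

\bibitem{ACKS} Y.~Azar, I.~R. Cohen, S.~Kamara, and B.~Shepherd. Tight bounds for online vector bin packing. In \emph{STOC}, 2013.

\bibitem{BCEL} J.~Balogh, I.~R. Cohen, L.~Epstein, and A.~Levin. Truly asymptotic lower bounds for online vector bin packing. In \emph{APPROX/RANDOM}, 2021.

\bibitem{BCS} N.~Bansal, A.~Caprara, and M.~Sviridenko. A new approximation method for set covering problems, with applications to multidimensional bin packing. \emph{SIAM J. Comput.}, 39(4), 2009.

\bibitem{BC} N.~Bansal and I.~R. Cohen. An asymptotic lower bound for online vector bin packing. arXiv:2007.15709, 2020.

\bibitem{BEK} N.~Bansal, M.~Eli\'a\v s, and A.~Khan. Improved approximation for vector bin packing. In \emph{SODA}, 2016.

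\bibitem{CCK} P.~Chalermsook, M.~Cygan, G.~Kortsarz, B.~Laekhanukit, P.~Manurangsi, D.~Nanongkai, and L.~Trevisan. From Gap-ETH to FPT-inapproximability: Clique, dominating set, and more. In \emph{FOCS}, 2017.

\bibitem{CK} C.~Chekuri and S.~Khanna. On multidimensional packing problems. \emph{SIAM J. Comput.}, 33(4), 2004.

\bibitem{Din} I.~Dinur. Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. ECCC TR16-128, 2016.

\bibitem{DKM} I.~Doron-Arad, A.~Kulik, and P.~Manurangsi. Fine grained lower bounds for multidimensional knapsack. arXiv:2407.10146, 2024.

\bibitem{FK} U.~Feige and J.~Kilian. Zero knowledge and the chromatic number. \emph{J. Comput. Syst. Sci.}, 57(2), 1998.

\bibitem{VL} W.~Fernandez de la Vega and G.~S. Lueker. Bin packing can be solved within $1+\epsilon$ in linear time. \emph{Combinatorica}, 1(4), 1981.

\bibitem{GGJY} M.~R. Garey, R.~L. Graham, D.~S. Johnson, and A.~C. Yao. Resource constrained scheduling as generalized bin packing. \emph{J. Combin. Theory Ser. A}, 21(3), 1976.

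\bibitem{GGL} F.~Grandoni, A.~Gupta, S.~Leonardi, P.~Miettinen, P.~Sankowski, and M.~Singh. Set covering with our eyes closed. \emph{SIAM J. Comput.}, 42(3), 2013.

\bibitem{MR} P.~Manurangsi and P.~Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. In \emph{ICALP}, 2017.

\bibitem{NR} D.~Naori and D.~Raz. Online multidimensional packing problems in the random-order model. arXiv:1907.00605, 2019.

\bibitem{RRS} M.~P. Renault, A.~Ros\'en, and R.~van Stee. Online algorithms with advice for bin packing and scheduling problems. \emph{Theoret. Comput. Sci.}, 600, 2015.

\bibitem{RT} W.~T. Rhee and M.~Talagrand. On-line bin packing of items of random sizes, II. \emph{SIAM J. Comput.}, 22(6), 1993.

\bibitem{San} S.~Sandeep. Almost optimal inapproximability of multidimensional packing problems. In \emph{FOCS}, 2021.

\end{thebibliography}
\end{document}
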